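\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite}

\title{\bf Towers of globally stable non-BPS kinks in massive non-linear ${\mathbb S}^1\times{\mathbb S}^1$-Sigma models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper the topological sectors that contain a globally stable kink are investigated for the massive non-linear Sigma models on a torus of radii $R>r$ with superpotential $W=m(R+r\sin\theta)\sin n\varphi$. The known kinks of these models solve the Bogomolny equations. It is proved that they do not exhaust the kink variety of the models with eight, four and two vacua for any value of the radii. For $n\geq 1$ a sharp threshold is found: globally stable kinks exist in infinitely many sectors if and only if $R/r>2n^2+\sqrt{4n^4+1}$. Above the threshold these sectors are completely identified. They contain non-BPS kinks winding any prescribed number of times around the tube, which are orbitally stable under the non-linear dynamics. In the model with two vacua the new kinks are non-topological, and the infinite tower is already present for $R/r>5/4$.
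\end{abstract}

\section{Introduction}

Kinks are static solutions of finite energy that interpolate between the vacua of a $(1+1)$-dimensional field theory. They provide the basic description of domain walls in Condensed Matter and Cosmology \cite{Manton}. When the potential derives from a superpotential, the Bogomolny arrangement \cite{Bogomolny} leads to first order equations whose solutions, the BPS kinks, minimize the energy in their topological sectors. In models with several components, however, the second order equations may have further solutions, and the first order equations do not tell us which of the remaining sectors contain a stable kink. This question can be answered by quadratures in Hamilton-Jacobi separable models. An example is the massive non-linear ${\mathbb S}^2$-Sigma model \cite{Sphere1,Sphere2}, which is related to the continuum limit of spin chains.

The question becomes richer when the target space is not simply connected, because there are then infinitely many sectors. Alonso-Izquierdo, Balseyro Sebastian, Mateos Guilarte and Gonzalez Leon \cite{Torus1} introduced a family of Sigma models on the torus and integrated the Bogomolny equations for three of its members, which have eight, four and two vacua. The resulting solutions were presented as the whole kink varieties of these models. Their linear stability was studied, in part numerically, and in the model with two vacua some of them were recognized as globally stable non-topological kinks. A second family of models, which is separable and includes a case with a single vacuum, was solved in \cite{Torus2}. In both works all the kinks are BPS, they fill finitely many sectors, and none of them winds more than once around the tube.

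In this paper we study the second order equations of the models of \cite{Torus1} in all the sectors. We shall prove that each of the three models has a non-BPS kink, whatever the radii $R>r$. More importantly, if
\begin{equation}
R^2-r^2>4n^2Rr\,, \label{thr0}
\end{equation}
where $n=2,1,\frac12$ in these three models, there is an infinite tower of globally stable non-BPS kinks with arbitrary winding number around the tube. For every $n\geq1$, condition (\ref{thr0}) is also necessary for the existence of globally stable kinks in infinitely many sectors.

Several ideas used below have precedents. Non-BPS bound states of walls with non-zero winding number were studied by Sakai and Sugisaka \cite{Sakai}. The binding of kinks through the competition between the tails of two fields of different masses was exploited in \cite{Halcrow1,Halcrow2}, where static multi-kinks of other two-component models are obtained from asymptotic forces and numerical computation. Bakrani, Lamb and Turaev \cite{Bakrani} showed that the dynamics near a symmetric homoclinic loop depends on whether one saddle exponent exceeds twice the other. Condition (\ref{thr0}) is of this nature, but involves two different vacua. Minimal connecting orbits on tori were studied in \cite{Rabinowitz,Bolotin}, and the existence of minimizers under a strict triangle inequality is well known \cite{Monteil,Zuniga}. We also use the crossing argument of Aubry-Mather theory \cite{Bangert} and the stability argument of Cazenave and Lions \cite{Cazenave}. The main task here is to decide in which sectors the triangle inequality is strict.

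The paper is arranged as follows. In Section \ref{sec:2} the models are introduced and the search for globally stable kinks is reduced to a problem of shortest paths. In Section \ref{sec:3} the results are stated and then proved, regime by regime. Section \ref{sec:4} contains the conclusions. The compactness and stability arguments are given in the Appendix.

\section{Kinks and shortest paths in non-linear $(\mathbb{S}^1\times\mathbb{S}^1)$-Sigma models}
\label{sec:2}

We consider the action
\[
S=\int\Big[\frac{r^2}{2}\,\partial_\nu\theta\,\partial^\nu\theta+\frac{(R+r\sin\theta)^2}{2}\,\partial_\nu\varphi\,\partial^\nu\varphi-V\Big]dx\,dt\,,\qquad V=\frac12|\nabla W|^2\,,
\]
where $W=m(R+r\sin\theta)\sin n\varphi$, $R>r>0$, $m>0$ and $n\in\{\frac12,1,\frac32,\dots\}$. The gradient refers to the metric of the torus. In the notation of \cite{Torus1} these are the models with $n_1=1$ and $n_2=n$. We measure lengths and times in units of $r/m$ and energies in units of $mr$, and we set
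\[
\alpha=\theta+\frac\pi2\,,\qquad \beta=n\varphi+\frac\pi2\,,\qquad \lambda=\frac Rr\,,\qquad \rho=\lambda-\cos\alpha\,.
\]
Configurations are lifted to curves $u(x)=(\alpha(x),\beta(x))$ in the plane, where
\[
ds^2=d\alpha^2+\frac{\rho^2}{n^2}\,d\beta^2\,,\qquad W=-\rho\cos\beta\,,\qquad 2V=\sin^2\alpha\cos^2\beta+n^2\sin^2\beta\,.
\]
The static energy is $E[u]=\int(\frac12|u'|^2+V)\,dx$. A \emph{kink} is a non-constant solution of finite energy of
\begin{equation}
\alpha''=\sin\alpha\Big(\frac{\rho\,\beta'^2}{n^2}+\cos\alpha\cos^2\beta\Big)\,,\qquad
\Big(\frac{\rho^2\beta'}{n^2}\Big)'=(n^2-\sin^2\alpha)\sin\beta\cos\beta\,. \label{EL}
\end{equation}
It tends to a vacuum at each end of the line, with $u'\to0$, and therefore satisfies
\begin{equation}
|u'|^2=2V=|\nabla W|^2\,. \label{zero}
\end{equation}

The vacua are the points of $(\pi\mathbb Z)^2$. We call them \emph{inner} if $\alpha$ is an even multiple of $\pi$ and \emph{outer} otherwise, according to the equator of the torus on which they lie. The field $\alpha$ has mass $1$ at all the vacua. The field $\beta$ has mass $\mu_-$ at the inner vacua and $\mu_+$ at the outer ones, where
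\[
\mu_\pm=\frac{n^2}{\lambda\pm1}\,,\qquad \mu_+<\mu_-\,.
\]
Condition (\ref{thr0}) can be written in either of the equivalent forms
\begin{equation}
\lambda>\lambda_n:=2n^2+\sqrt{4n^4+1}\qquad\Longleftrightarrow\qquad \mu_-+\mu_+<\frac12\,. \label{thr}
\end{equation}

Suppose that a kink tends to the inner vacuum $(0,0)$ as $x\to+\infty$. The convergence is exponential, since this point is a hyperbolic equilibrium of (\ref{EL}). Hence (\ref{EL}) can be read as two scalar linear homogeneous equations whose coefficients converge exponentially. The standard asymptotic theorem for such equations \cite[Ch.~3]{CL} gives
\begin{equation}
(\alpha,\alpha')=e^{-x}\big[A\,(1,-1)+o(1)\big]\,,\qquad (\beta,\beta')=e^{-\mu_-x}\big[B\,(1,-\mu_-)+o(1)\big]\,, \label{tails}
\end{equation}
where $A=0$ only if $\alpha\equiv0$, and $B=0$ only if $\beta\equiv0$.

The BPS kinks solve $u'=\pm\nabla W$, that is,
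\begin{equation}
\alpha'=\mp\sin\alpha\cos\beta\,,\qquad \beta'=\pm\frac{n^2}{\rho}\sin\beta\,. \label{BPS}
\end{equation}
If $\beta$ is not constant, it runs between consecutive multiples of $\pi$. The first equation then drives $\alpha$ to the same odd multiple of $\pi$ at both ends, unless $\alpha$ is a constant even multiple. We thus recover the list of \cite{Torus1}:
\begin{enumerate}
\item The $\Theta$-kinks have constant $\beta$, join an inner vacuum to an adjacent outer one, and have energy $2$.
\item The $\Phi^{[1]}$-kinks have constant $\alpha$, join adjacent inner vacua, and have energy $2(\lambda-1)$.
\item The families $\Sigma$, in which we include the $\Phi^{[0]}$-kinks, join adjacent outer vacua and have energy $2(\lambda+1)$. This is also the energy of the concatenation $\Theta\cup\Phi^{[1]}\cup\Theta$ with the same ends.
\end{enumerate}
We shall need a partial Bogomolny arrangement, which involves only the field $\beta$. For $\sigma=\pm1$ and any configuration,
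\begin{align}
\frac12|u'|^2+V={}&\frac12\Big(\frac{\rho\beta'}{n}-\sigma n\sin\beta\Big)^2+\sigma\big[\rho(1-\cos\beta)\big]'\nonumber\\
&+\frac12\alpha'^2+\frac12\sin^2\alpha\cos^2\beta-\sigma\alpha'\sin\alpha\,(1-\cos\beta)\,. \label{partial}
\end{align}

A \emph{topological sector} is a connected component of the space of configurations of finite energy. It is specified by the initial and final vacua in the plane, up to deck transformations. The sector of the curves from $(0,0)$ to $(2\pi k,p\pi)$ will be denoted by $(p,k)$. Up to symmetries, every sector with two inner ends is of this form, and $k$ is the winding number around the tube. A kink is \emph{globally stable}, or a \emph{ground state}, if it minimizes the energy in its sector. Ground states are in particular linearly stable, and all BPS kinks are ground states.

Let $d$ be the distance defined by the Jacobi metric $2V\,ds^2$. The length $\int\sqrt{2V}\,|u'|\,dx$ of a curve is at most its energy, with equality when (\ref{zero}) holds. Consequently, the infimum of the energy between two vacua $a,b$ is $d(a,b)$, see \cite{Monteil,Zuniga}. Away from the vacua a shortest path is a reparametrized solution of (\ref{EL})--(\ref{zero}), so it has no corners. Moreover, $d(a,b)\geq|W(a)-W(b)|$ for any two points. The following three facts will be used repeatedly.

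\medskip
\noindent $\bullet$ {\bf Minimal chains:} Any two distinct vacua $a,b$ are joined by a finite chain of ground states, called its \emph{links}, with total energy $d(a,b)$. We call a sector \emph{bound} if every such minimal chain has a single link. A bound sector with inner ends contains finitely many ground states up to translations, and each of them is orbitally stable in the energy norm. These statements are made precise and proved in the Appendix.

\medskip
\noindent $\bullet$ {\bf Folding:} The reflections in the lines $\alpha\in\pi\mathbb Z$ and $\beta\in\frac\pi2\mathbb Z$, which we call \emph{mirrors}, preserve the metric and the potential. Hence any path can be folded into a strip or a rectangle bounded by mirrors without changing its length or its energy. By uniqueness for (\ref{EL}), a kink that is not contained in a mirror can only meet it transversally.

\medskip
\noindent $\bullet$ {\bf Reflection rule:} \emph{A shortest path that crosses a mirror transversally at a point which is not a vacuum has no other point on that mirror, not even an endpoint.} Otherwise, reflecting the arc between the two points would produce a shortest path with a corner.

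\section{Globally stable kinks in the different topological sectors}
\label{sec:3}

By symmetry the signs of $p$ and $k$ are irrelevant, and in the proofs we take $p,k\geq0$. The results of this paper are the following.

\begin{itemize}
\item[(I)] \emph{Every kink with an end at an outer vacuum is BPS.}

\item[(II)] \emph{No kink in a sector $(p,k)$ with $|p|\geq2$ is a ground state. If $n\geq1$, the same holds for $p=0$.}

\item[(III)] \emph{If $\lambda>\lambda_n$, every sector $(\pm1,k)$, $k\in\mathbb Z$, is bound, and therefore contains an orbitally stable ground state. For $k\neq0$ this kink is not BPS, and its energy in the original units is smaller than $2m(R-r)+4|k|mr$.}

\item[(IV)] \emph{If $n\geq1$ and $\lambda\leq\lambda_n$, there is a finite integer $N\geq0$ such that the sector $(\pm1,k)$ contains a ground state if and only if $|k|\leq N$.}

\item[(V)] \emph{If $n=\frac12$, the conclusion of {\rm (III)} holds for all $\lambda>\frac54$. If moreover $\lambda>\lambda_{1/2}$, there is an integer $1\leq k_0\leq1+\frac{2(\lambda-1)}{4-\pi}$ such that the sector $(0,k)$ contains a non-constant ground state if and only if $|k|\geq k_0$.}

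\item[(VI)] \emph{If $\lambda>\frac{n^2}{2}-1$, the sector $(1,1)$ contains a non-BPS kink. For $n\leq2$ this condition holds for all $R>r$.}
\end{itemize}

Statements (I)--(IV) show that, for $n\geq1$, there are globally stable kinks in infinitely many sectors if and only if $\lambda>\lambda_n$. For the three models of \cite{Torus1} they give, together with (V):
\begin{itemize}
\item Eight vacua ($n=2$): the tower is infinite if and only if $R/r>8+\sqrt{65}$.
\item Four vacua ($n=1$): the tower is infinite if and only if $R/r>2+\sqrt5$.
\item Two vacua ($n=\frac12$): the tower is infinite if $R/r>\frac54$. A second tower, with $p=0$, is present if $R/r>\lambda_{1/2}=\frac{1+\sqrt5}{2}$.
\end{itemize}
We write $e_k$ for the infimum of the energy in the sector $(1,k)$. Clearly $e_0=2(\lambda-1)$. Appending two $\Theta$-kinks, or folding along $\alpha=(2k+1)\pi$, shows that
\begin{equation}
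e_k\leq e_{k+1}\leq e_k+4\,,\qquad k\geq0\,. \label{mono}
\end{equation}

\subsection{Restrictions on the kink variety}
\label{sec:3a}

In this section (I) and (II) are proved, and the structure of the minimal chains is described.

\medskip
\noindent $\bullet$ {\bf Kinks with an outer end:} By symmetry we may assume that $u\to(\pi,0)$ as $x\to-\infty$. This point is a non-degenerate minimum of $W$. Let $P=u'-\nabla W$. Equations (\ref{EL}) read $\nabla_{u'}u'={\rm Hess}\,W\cdot\nabla W$, so
\[
\nabla_{u'}P=-{\rm Hess}\,W\cdot P\,,\qquad (|P|^2)'=-2\,{\rm Hess}\,W(P,P)\,.
\]
Thus $|P|^2$ is non-increasing near $-\infty$, where its limit is zero. It follows that $P\equiv0$, which proves (I).

\medskip
\noindent $\bullet$ {\bf Ground states with inner ends:} \emph{Such a kink lies in an open strip between two consecutive lines $\beta\in\pi\mathbb Z$.}

Let it start at $(0,0)$. The field $\beta$ is not constant, because the kinks on the line $\beta=0$ are $\Theta$-kinks. If $\alpha\equiv0$, it is a $\Phi^{[1]}$-kink and we are done. Otherwise it is not BPS, and by the reflection rule we may assume that $\alpha,\beta>0$ for all $x$. Consider
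\[
\omega=\det(u',\nabla W)=\frac{n^2}{\rho}\,\alpha'\sin\beta+\beta'\sin\alpha\cos\beta\,.
\]
If $\omega$ vanished at some point, (\ref{zero}) would give $u'=\pm\nabla W$ there, and the kink would be BPS by uniqueness. By (\ref{tails}), $\alpha',\beta'>0$ near $x=-\infty$. Hence $\omega>0$ everywhere.

Suppose that the kink crosses $\beta=\pi$. At the crossing $\beta'>0$, so $\omega>0$ requires $\sin\alpha<0$. The kink therefore enters a cell
\[
(2j-1)\pi<\alpha<2j\pi\,,\qquad \pi<\beta<2\pi\,,\qquad j\geq1\,.
\]
It has already crossed the mirrors $\alpha=(2j-1)\pi$ and $\beta=\pi$, so it cannot return to them, even asymptotically. Leaving the cell through $\alpha=2j\pi$ or through $\beta=2\pi$ would give $\omega<0$. The only remaining possibility is that it tends to the corner $(2j\pi,2\pi)$. But then (\ref{tails}) gives $\alpha',\beta'>0$ near $x=+\infty$, and again $\omega<0$. This contradiction shows that $0<\beta<\pi$, and in particular $|p|\leq1$.

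If $n\geq1$, then
\begin{equation}
2V=\sin^2\alpha+(n^2-\sin^2\alpha)\sin^2\beta\geq\sin^2\alpha\,. \label{lowerV}
\end{equation}
A curve in the sector $(0,k)$ with non-constant $\beta$ has therefore energy greater than $\int|\alpha'\sin\alpha|\,dx\geq4k$. A chain of $2k$ $\Theta$-kinks has energy exactly $4k$. This completes the proof of (II).

\medskip
\noindent $\bullet$ {\bf Structure of the chains:} We call \emph{toroidal link} a ground state with inner ends, and \emph{$\Theta$-pair} two consecutive $\Theta$-kinks which go once around the tube. \emph{A minimal chain between inner vacua consists of toroidal links and $\Theta$-pairs.}

Indeed, by (I) the chain can pass from an inner vacuum to an outer one only along a $\Theta$-kink. The next link cannot retrace this kink. Nor can it belong to a family $\Sigma$, since it could then be replaced, at equal energy, by a chain $\Theta\cup\Phi^{[1]}\cup\Theta$ whose first link retraces it. Hence the next link completes a $\Theta$-pair.

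\subsection{Kink variety above the threshold}
\label{sec:3b}

We now prove (III) by showing that a toroidal link binds to any possible neighbour in a chain. Below, $c$ and $C$ denote positive constants, and $f\asymp g$ means $cg\leq f\leq Cg$.

\medskip
\noindent $\bullet$ {\bf Binding of a $\Theta$-pair:} \emph{Let $\mu_-+\mu_+<\frac12$, and let $u$ be a toroidal link from $a$ to $b$. Then}
\begin{equation}
d\big(a,\,b\pm(2\pi,0)\big)<E[u]+4\,. \label{binding}
\end{equation}

Using the symmetries we may take $b=(0,0)$, the plus sign, and $\beta>0$ for large $x$. Let $s(x)=2\arctan e^x$, so that $s'=\sin s={\rm sech}\,x$. For large $L$ we define a trial configuration $\tilde u=(\tilde\alpha,\tilde\beta)$, equal to $u$ for $x\leq L$. We put
\[
\tilde\alpha=s(x-2L)\ \text{ on }[L+1,3L]\,,\qquad \tilde\alpha=\pi+s(x-4L)\ \text{ on }[3L+1,\infty)\,,
\]
and interpolate linearly on the two remaining unit intervals. By (\ref{tails}), $\tilde\alpha'$ and $\sin\tilde\alpha$ are $O(e^{-L})$ on these intervals. For $x\geq L$ we define $\tilde\beta$ by
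\[
\tilde\beta'=-\frac{n^2}{\rho(\tilde\alpha)}\sin\tilde\beta\,,\qquad \tilde\beta(L)=\beta(L)\,.
\]
The constants that follow do not depend on $L$.

The function $\tilde\beta$ is decreasing, and $(\log\tan\frac{\tilde\beta}{2})'=-n^2/\rho(\tilde\alpha)$. The difference between $n^2/\rho(\tilde\alpha)$ and $\mu_-$ has bounded $L^1$ norm on $[L,2L]$. The same holds with $\mu_+$ on $[2L,4L+1]$. Since $\beta(L)\asymp e^{-\mu_-L}$ by (\ref{tails}), we obtain
\begin{equation}
\tilde\beta(x)\asymp e^{-\mu_-x}\ \text{ on }[L,2L]\,,\qquad \tilde\beta(4L+1)\asymp e^{-2(\mu_-+\mu_+)L}\,. \label{decay}
\end{equation}

We integrate (\ref{partial}) over $[L,\infty)$ with $\sigma=-1$. The total derivative contributes the same amount for $u$ and for $\tilde u$. For $u$, the other terms contribute at least $-Ce^{-2L}$, by (\ref{tails}). For $\tilde u$, the square vanishes, and the second line of (\ref{partial}) contributes $O(e^{-2L})$ on the two unit intervals. Elsewhere $\tilde\alpha'=\pm\sin\tilde\alpha$, and this line equals
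\begin{align*}
&{\rm sech}^2(x-2L)\,\Big[1+\tfrac12(1-\cos\tilde\beta)^2\Big]&&\text{on }[L+1,3L]\,,\\
&{\rm sech}^2(x-4L)\,\Big[1-\tfrac12(1-\cos\tilde\beta)(3+\cos\tilde\beta)\Big]&&\text{on }[3L+1,\infty)\,.
\end{align*}
Note that the first $\Theta$-kink has no interaction of order $\tilde\beta^2$, while the second one is attracted at this order. As $\int{\rm sech}^2x\,dx=2$,
\[
E[\tilde u]-E[u]-4\leq Ce^{-2L}+C\int_L^{3L}{\rm sech}^2(x-2L)\,\tilde\beta^4\,dx-c\,\tilde\beta(4L+1)^2\,.
\]
Since $4\mu_-<2$, (\ref{decay}) bounds the integral by $Ce^{-8\mu_-L}$. Therefore
\[
E[\tilde u]-E[u]-4\leq Ce^{-2L}+Ce^{-8\mu_-L}-c\,e^{-4(\mu_-+\mu_+)L}\,.
\]
The last term dominates for large $L$, because $4(\mu_-+\mu_+)$ is smaller than both $2$ and $8\mu_-$. This proves (\ref{binding}).

\medskip
\noindent $\bullet$ {\bf Fusion of two toroidal links:} \emph{Let $\mu_-<1$. A chain is not minimal if two consecutive toroidal links lie on the same side of the line $\beta={\rm const}$ through their common vacuum.}

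Let this vacuum be $(0,0)$, with $\beta>0$ on both links. We cut each link near the vacuum, at the point where $\beta=\epsilon$. By (\ref{tails}), $\alpha=O(\epsilon^{1/\mu_-})=o(\epsilon)$ at both points. The segment joining them has Jacobi length $o(\epsilon^2)$, since $\sqrt{2V}=O(\epsilon)$ on it. On the other hand, each removed tail has length at least
\[
W(\alpha,\epsilon)-W(0,0)=\tfrac12(\lambda-1)\epsilon^2+o(\epsilon^2)\,.
\]
Replacing the two tails by the segment thus shortens the chain.

\medskip
\noindent $\bullet$ {\bf The infinite tower:} Let $\lambda>\lambda_n$, so that both previous statements apply. Consider a minimal chain in a sector $(p,k)$ with $p\in\{0,1\}$, and suppose that it contains a toroidal link. Folding it into the strip $0\leq\beta\leq\pi$ gives a minimal chain with the same ends and the same number of links, because each toroidal link lies in a single strip.

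If there were more than one link, some toroidal link would be adjacent either to a $\Theta$-pair or to another toroidal link. The first case contradicts (\ref{binding}), applied to the link or to its reverse. The second case contradicts the fusion statement. We conclude:
\begin{equation}
\text{\emph{if $\lambda>\lambda_n$ and $|p|\leq1$, a minimal chain with a toroidal link has no other link.}} \label{single}
\end{equation}
Every minimal chain with $p=1$ contains a toroidal link, so all the sectors $(1,k)$ are bound. In particular $e_k<e_{k-1}+4$, and hence $e_k<2(\lambda-1)+4k$ for $k\geq1$. These sectors contain no BPS kink. This proves (III).

\subsection{Kink variety at and below the threshold}
\label{sec:3c}

In this section $n\geq1$, and (IV) is proved. A ground state in a sector $(1,k)$ crosses $\beta=\frac\pi2$ exactly once. By (\ref{EL}), $\rho^2\beta'$ is non-decreasing before the crossing and non-increasing after it. It is positive in both tails, by (\ref{tails}). Hence $\beta'>0$ everywhere.

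\medskip
\noindent $\bullet$ {\bf Escape estimate:} \emph{Let $\mu_-+\mu_+\geq\frac12$. There is $\eta>0$, depending only on $n$ and $\lambda$, such that every ground state in a sector $(1,k)$ with $k\geq2$ has $\beta\geq\eta$ at the first point $x_*$ where $\alpha=\frac{5\pi}{2}$.}

We work on $(-\infty,x_*]$, where we may assume that $0<\beta\leq\frac\pi4$. The constants depend only on $n$ and $\lambda$. The departure from the second equation in (\ref{BPS}) is measured by
\[
h=\rho-\frac{\rho^2\beta'}{n^2\sin\beta}<\rho\,,\qquad K=\frac{n^2}{\rho^2}\,h\,(2\rho-h)\,.
\]
From this definition, (\ref{zero}) and (\ref{EL}) we obtain
\begin{align}
\big(\log\tan\tfrac\beta2\big)'&=\frac{n^2}{\rho}-\frac{n^2h}{\rho^2}\,, \label{h1}\\
\alpha'^2&=\sin^2\alpha\cos^2\beta+K\sin^2\beta\,, \label{h2}\\
h'&=\sin\alpha\,(\alpha'+\sin\alpha\cos\beta)-K\cos\beta\,, \label{h3}\\
(h\sin^2\beta)'&=\sin\alpha\,(\alpha'+\sin\alpha\cos\beta)\sin^2\beta-\frac{n^2h^2}{\rho^2}\sin^2\beta\cos\beta\,. \label{h4}
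\end{align}

\emph{Step 1: sign of $h$.} Where $h<0$, (\ref{h2}) gives $|\alpha'|\leq|\sin\alpha|\cos\beta$, and then (\ref{h3}) gives $h'\geq ch^2$. A negative value of $h$ would thus blow up at a finite distance to the left. Hence $h\geq0$. By (\ref{h2}), $\alpha'$ could only vanish on a mirror $\alpha\in\pi\mathbb Z$, and this would make $\alpha$ constant. Therefore
\begin{equation}
\alpha'>0\,,\qquad \alpha'\geq|\sin\alpha|\cos\beta\,. \label{speed}
\end{equation}

\emph{Step 2: growth of $\beta$.} By (\ref{h3}) and (\ref{speed}), $K\cos\beta\leq2|\sin\alpha|\,\alpha'-h'$. Since $K\geq n^2h/\rho$ and $0\leq h<\lambda+1$, integration gives $\int h\,dx\leq C$. Then (\ref{h1}) yields
\[
\beta(x_2)\asymp\beta(x_1)\exp\int_{x_1}^{x_2}\frac{n^2}{\rho}\,dx\,,\qquad x_1<x_2\leq x_*\,.
\]
In particular $\int\beta^2dx\leq C$. By (\ref{speed}) we also have $\int\sin^2\alpha\,dx\leq C$. Now $|n^2/\rho-\mu_+|\leq C\sin^2\alpha$ for $\frac\pi2\leq\alpha\leq\frac{3\pi}2$, and $|n^2/\rho-\mu_-|\leq C\sin^2\alpha$ for $\frac{3\pi}2\leq\alpha\leq\frac{5\pi}2$. Up to constant factors, $\beta$ therefore grows like $e^{\mu_+x}$ in the first range and like $e^{\mu_-x}$ in the second.

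\emph{Step 3: distance between the lumps.} Regarding $\beta$ as a function of $\alpha$, let
\[
q=2\int_0^\pi\sin\alpha\,\sin^2\beta\,d\alpha\,,\qquad 0<q\leq C\,.
\]
By (\ref{h4}) and (\ref{speed}), $(h\sin^2\beta)'\leq2\max(\sin\alpha,0)\,\alpha'\sin^2\beta$, and $h\sin^2\beta$ tends to zero at $-\infty$. Hence $h\sin^2\beta\leq q$ for $\alpha\leq2\pi$. Since $\beta$ is increasing, $h\sin^2\beta\leq q+2\beta^2\sin^2\alpha$ for $2\pi\leq\alpha\leq\frac{5\pi}{2}$. In both ranges (\ref{h2}) gives
\[
\alpha'\leq(1+C\beta^2)\sqrt{\sin^2\alpha+Cq}\,.
\]
As $\int\beta^2dx\leq C$, each of the four quarter turns between $\alpha=\frac\pi2$ and $\alpha=\frac{5\pi}2$ occupies an $x$-interval of length at least
\[
\int_0^{\pi/2}\frac{d\alpha}{\sqrt{\sin^2\alpha+Cq}}-C\geq\frac12\log\frac1q-C\,.
\]
Let $\beta_0,\beta_1,\beta_2$ be the values of $\beta$ at $\alpha=\frac\pi2,\pi,\frac{5\pi}2$. By Step 2,
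\begin{equation}
\beta_1\geq c\,\beta_0\,q^{-\mu_+/2}\,,\qquad \beta_2\geq c\,\beta_1\,q^{-\mu_+/2-\mu_-}\,. \label{growth}
\end{equation}

\emph{Step 4: conclusion.} Suppose first that $\mu_+\geq\frac12$. Since $q\leq4\beta_1^2$, (\ref{growth}) gives $\beta_2\geq c\,q^{1/2-\mu_+/2-\mu_-}$. The exponent is negative and $q\leq C$, so $\beta_2\geq c$.

Suppose now that $\mu_+<\frac12$, and let $\alpha(x_0)=\frac\pi2$. While $\frac\pi2\leq\alpha<\pi$, (\ref{speed}) gives $(\log\tan\frac\alpha2)'\geq1/\sqrt2$, so that $\sin\alpha\leq2e^{-(x-x_0)/\sqrt2}$. By Step 2,
\[
\beta^2\leq C\beta_0^2\,e^{x-x_0}\leq C\beta_0^2\,(\sin\alpha)^{-\sqrt2}
\]
in this range. The function $(\sin\alpha)^{1-\sqrt2}$ is integrable, and $\beta\leq\beta_0$ for $\alpha\leq\frac\pi2$. Hence $q\leq C\beta_0^2$, and (\ref{growth}) gives
\[
\beta_2\geq c\,q^{\,1/2-\mu_+-\mu_-}\geq c\,,
\]
because $\mu_-+\mu_+\geq\frac12$. This proves the estimate, including the case $\lambda=\lambda_n$.

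\medskip
\noindent $\bullet$ {\bf Finiteness of the tower:} Let $\lambda\leq\lambda_n$ and consider a ground state in a sector $(1,k)$ with $k\geq5$. The transformation $(\alpha,\beta,x)\to(2\pi k-\alpha,\pi-\beta,-x)$ preserves this sector, so the escape estimate applies to both ends of the kink. Since $\beta$ is increasing, $\eta\leq\beta\leq\pi-\eta$ during the $k-4$ turns between $\alpha=4\pi$ and $\alpha=2\pi(k-2)$. By (\ref{lowerV}), each of them has length at least
\[
\int_0^{2\pi}\sqrt{\sin^2\alpha+(n^2-\sin^2\alpha)\sin^2\eta}\;d\alpha=:4+\delta\,,\qquad\delta>0\,,
\]
and each of the other four turns has length at least $4$. Thus
\[
4k+(k-4)\,\delta\leq e_k\leq4k+2(\lambda-1)\,,
\]
which bounds $k$.

\medskip
\noindent $\bullet$ {\bf Absence of gaps:} \emph{If $k\geq1$ and the sector $(1,k+1)$ contains a ground state $u$, then the sector $(1,k)$ is bound.}

Let $v$ be a shortest path from $(2\pi,0)$ to $(2\pi k,\pi)$, of length $e_{k-1}$. By folding we may take it in the rectangle $[2\pi,2\pi k]\times[0,\pi]$; for $k=1$ we take the $\Phi^{[1]}$-kink. The orbit of $u$ is a graph over $\beta$ joining $(0,0)$ to $(2\pi(k+1),\pi)$, and the ends of $v$ lie on opposite sides of it. So the two paths meet at a point with $0<\beta<\pi$.

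Exchanging their final arcs gives two paths in the sector $(1,k)$. Hence $2e_k\leq e_{k+1}+e_{k-1}$. If equality held, both new paths would be shortest paths and would have no corner. Then $v$ would follow $u$ up to its final vacuum, which lies outside the rectangle. Therefore
\begin{equation}
e_k-e_{k-1}<e_{k+1}-e_k\leq4\,. \label{convex}
\end{equation}

Now take a minimal chain in the sector $(1,k)$ and fold it into $0\leq\beta\leq\pi$. By (II), every toroidal link crosses $\beta=\frac\pi2$. By the reflection rule there is exactly one such link. If the chain contained a $\Theta$-pair, deleting it would give $e_k\geq4+\min(e_{k-1},e_{k+1})=4+e_{k-1}$, by (\ref{mono}). This contradicts (\ref{convex}), so the sector is bound.

The integers $k\geq0$ for which the sector $(1,k)$ contains a ground state thus form an interval. It contains $0$, and it is bounded if $\lambda\leq\lambda_n$. This proves (IV).

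\subsection{Non-topological kinks in the model with two vacua}
\label{sec:3d}

Let $n=\frac12$. There is a single inner vacuum on the torus, and a curve in the sector $(p,k)$ is a loop that winds $p$ times around the axis and $k$ times around the tube. All the ground states in these sectors are therefore non-topological. The special feature of this model is that the meridian $\beta=\frac\pi2$ has Jacobi length $2\pi n=\pi$, which is less than the length $4$ of a $\Theta$-pair.

\medskip
\noindent $\bullet$ {\bf Sectors with $p=1$:} A minimal chain crosses $\beta=\frac\pi2$, and so it contains no $\Theta$-pair. Otherwise we could delete the pair, insert one turn of the meridian at the crossing point, and translate the intermediate arc by $2\pi$ in $\alpha$. This would shorten the path by $4-\pi$ without changing its ends.

If $\lambda>\frac54$, then $\mu_-<1$. After folding into $0\leq\beta\leq\pi$, the fusion statement of Section \ref{sec:3b} shows that the chain has a single link. Hence all the sectors $(1,k)$ are bound, and the energy bound in (III) follows as before.

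\medskip
\noindent $\bullet$ {\bf Sectors with $p=0$:} Let $\lambda>\lambda_{1/2}$, and let $f_k\leq4k$ be the infimum of the energy in the sector $(0,k)$, $k\geq1$. If $f_k<4k$, every minimal chain contains a toroidal link, and the sector is bound by (\ref{single}).

Consider the path that follows the inner equator up to $\beta=\frac\pi2$, turns $k$ times along the meridian, and returns. It shows that $f_k\leq2(\lambda-1)+\pi k$. So $f_k<4k$ whenever $k>2(\lambda-1)/(4-\pi)$. Moreover, if the sector $(0,k)$ contains a ground state, (\ref{binding}) gives $f_{k+1}<f_k+4\leq4(k+1)$, so the next sector is bound. This proves (V), and shows that the sectors $(0,k)$ with $|k|>k_0$ are bound.

\subsection{A non-BPS kink for arbitrary radii}
\label{sec:3e}

Finally we prove (VI), whose hypothesis means that $\mu:=\mu_+<2$. Let $D$ be the infimum of the energy among the curves on $(-\infty,0]$ that join $(0,0)$ to $z=(\pi,\frac\pi2)$. A path through an outer vacuum has length at least $2+(\lambda+1)$, by comparison of the values of $W$. We first show that
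\begin{equation}
D<\lambda+3\,. \label{D}
\end{equation}

Given $\alpha(x)$ with $\alpha(-\infty)=0$ and $\alpha(0)=\pi$, let $\beta$ solve $\beta'=n^2\sin\beta/\rho$ with $\beta(0)=\frac\pi2$. Using (\ref{partial}) with $\sigma=1$, together with $\int\alpha'\sin\alpha\,dx=2$, we find
\[
E-(\lambda+3)=\int_{-\infty}^0\Big[\frac12(\alpha'-\sin\alpha)^2-\frac12\sin^2\alpha\sin^2\beta-\alpha'\sin\alpha\,(1-\cos\beta)\Big]dx\,.
\]
Take $\alpha=\pi-\epsilon w$ on $[-X,0]$, where $w$ is smooth, $w(0)=0$ and $w(-X)>0$. For $x\leq-X$ let $\alpha'=\sin\alpha$, so that the integrand is negative there. On $[-X,0]$ we have $\beta=s(\mu x)+O(\epsilon^2)$, with $s$ as in Section \ref{sec:3b}. We expand in $\epsilon$ and integrate the last term by parts. Discarding a negative boundary term, we obtain
\[
E-(\lambda+3)\leq\frac{\epsilon^2}{2}\,Q_X+O(\epsilon^4)\,,\qquad Q_X=\int_{-X}^0\Big[(w'+w)^2-(1+\mu)\,{\rm sech}^2(\mu x)\,w^2\Big]dx\,.
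\]
It suffices to make $Q_X$ negative.

\begin{itemize}
\item If $\mu\leq1$, take $w=e^{-x}-e^{x}$. The first term of $Q_X$ contributes at most $2$, while the second tends to $-\infty$ as $X\to\infty$.

\item If $1<\mu<2$, take $w=-\sinh(\mu x)\cosh^{1/\mu-1}(\mu x)$, which satisfies
\[
-w''+w-(1+\mu)\,{\rm sech}^2(\mu x)\,w=2\mu(\mu-2)\,{\rm sech}^2(\mu x)\,w\,.
\]
Integration by parts gives
\[
Q_X=2\mu(\mu-2)\int_{-X}^0{\rm sech}^2(\mu x)\,w^2\,dx-\big[w(w'+w)\big]_{x=-X}\,.
\]
The last term is $O(e^{-2(\mu-1)X})$, so $Q_X<0$ for large $X$.
\end{itemize}
This proves (\ref{D}).

As in the Appendix, a minimizing sequence for $D$ has a limit $u$ that joins some vacuum $a'$ to $z$, with $d((0,0),a')+E[u]\leq D$. By (\ref{D}), $a'$ is an inner vacuum. Folding the plane onto $[0,\pi]\times[0,\frac\pi2]$ maps $a'$ to $(0,0)$ and fixes $z$, so $E[u]\geq D$. Hence $a'=(0,0)$, and $u$ is a minimizer, which solves (\ref{EL}) for $x<0$.

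The point reflection about $z$ is a symmetry of the model. Therefore the extension $u(x)=2z-u(-x)$, $x>0$, is a $C^1$ solution on the whole line. It is a kink in the sector $(1,1)$, which contains no BPS kink. This proves (VI).

\section{Conclusions and further comments}
\label{sec:4}

The Bogomolny equations of these models account for all the kinks that reach an outer vacuum, but not for those that join inner vacua. For $n\geq1$, the globally stable kinks with inner ends occupy either all the sectors $(\pm1,k)$ or a finite interval of them. The first alternative holds exactly when $R^2-r^2>4n^2Rr$. In the model with two vacua there are globally stable non-topological kinks of arbitrarily large winding number as soon as $R>\frac54r$.

The proof of (\ref{binding}) explains the value of the threshold. Two $\Theta$-kinks at a distance $\ell$ repel each other with an energy of order $e^{-\ell}$. The tail of the field $\beta$ attracts a new $\Theta$-pair at leading order only through its second member, which it reaches after crossing one inner and one outer vacuum region. The gain is then of order $e^{-2(\mu_-+\mu_+)\ell}$, and it prevails when $\mu_-+\mu_+<\frac12$.

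Some questions remain open. The new kinks have been obtained variationally, and we have neither closed expressions for them nor the exact values of $N$ and $k_0$. The stability of the kink in (VI) has not been determined. For $n=\frac12$ we do not claim that the bound $\frac54$ is optimal. It would also be interesting to describe the non-BPS kinks that are not ground states, and to extend the classification to the models of \cite{Torus1} with $n_1\neq1$.

\appendix

\section{Appendix. Compactness and orbital stability}

The facts about minimal chains stated in Section \ref{sec:2} are proved here, by adapting standard arguments \cite{Monteil,Zuniga,Cazenave}.

\medskip
\noindent $\bullet$ {\bf Compactness:} Let $u_j$ join the vacua $a\neq b$, with $E[u_j]\to d(a,b)$. Translate $x$ so that $u_j(0)$ is at Euclidean distance $1$ from $a$. The metric $ds^2$ is uniformly equivalent to the Euclidean one. Hence a subsequence converges weakly in $H^1_{\rm loc}$ and locally uniformly to a curve $u$ of finite positive energy, which joins two vacua $a'$ and $b'$. For every $X$,
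\[
E[u_j]\geq d(a,u_j(-X))+\int_{-X}^X\Big(\frac12|u_j'|^2+V(u_j)\Big)dx+d(u_j(X),b)\,.
\]
Letting $j\to\infty$ and then $X\to\infty$, we obtain
\[
d(a,b)\geq d(a,a')+E[u]+d(b',b)\,.
\]
By the triangle inequality, equality holds and $E[u]=d(a',b')$. So $u$ is a ground state. The distances between distinct vacua have a positive lower bound. Repeating the argument for $(a,a')$ and $(b',b)$ therefore produces a minimal chain in finitely many steps.

If the sector is bound, then $a'=a$, $b'=b$ and $E[u_j]\to E[u]$. The energy in $|x|>X$ is then uniformly small for large $X$ and $j$. These tails stay near $a$ and $b$, where $V$ is comparable to the squared Euclidean distance, so they are small in $H^1$. On $[-X,X]$, the convergence of the energies turns weak convergence into strong convergence. Thus $\|u_j-u\|_{H^1(\mathbb R)}\to0$.

\medskip
\noindent $\bullet$ {\bf Finiteness:} Consider a bound sector with inner ends $a,b$. The equations (\ref{EL}) are analytic and the vacua are hyperbolic. Hence the orbits that leave $a$ are parametrized by an analytic circle ${\cal S}$, and the local stable manifold of $b$ is an analytic surface in the three-dimensional level set (\ref{zero}). By the previous paragraph, the ground states form a compact subset ${\cal G}$ of ${\cal S}$.

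Near a point of ${\cal G}$, the condition that the orbit lies on the local stable manifold of $b$ at a fixed large $x$ is the vanishing of one analytic function on ${\cal S}$. Nearby points of ${\cal G}$ satisfy this condition, by the convergence just proved. At an accumulation point of ${\cal G}$ the function therefore vanishes identically. This gives a smooth curve of kinks in the same sector. They are critical points of $E$, so they all have the same energy and belong to ${\cal G}$.

The set of accumulation points of ${\cal G}$ is thus open and closed in ${\cal S}$. It is not the whole circle, since ${\cal S}$ contains $\Theta$-kinks. Hence it is empty, and ${\cal G}$ is finite.

\medskip
\noindent $\bullet$ {\bf Orbital stability:} \emph{Let $\Gamma$ be a ground state in a bound sector with inner ends. For every $\epsilon>0$ there is $\delta>0$ with the following property. Let $u(t,x)$ be a solution of the field equations that conserves the energy, with $(u-\Gamma,\partial_tu)$ continuous in $t$ with values in $H^1\times L^2$. If $\|u(0)-\Gamma\|_{H^1}+\|\partial_tu(0)\|_{L^2}<\delta$, then}
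\[
\inf_{x_0\in\mathbb R}\|u(t)-\Gamma(\cdot-x_0)\|_{H^1}+\|\partial_tu(t)\|_{L^2}<\epsilon
\]
\emph{throughout its interval of existence.}

Indeed, the total energy exceeds $d(a,b)$ by an amount that tends to zero with $\delta$. This excess bounds both the kinetic energy and $E[u(t)]-d(a,b)$ at all times. By compactness, $u(t)$ is then uniformly close in $H^1$ to a translate of one of the finitely many ground states. The translation orbits of different ground states are at positive distance from each other. By continuity in $t$, the solution remains near the orbit of $\Gamma$.

\end{document}
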